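# Scoutsort: Cache-Oblivious Sorting with Optimal Work and Optimal Span

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a deterministic algorithm, Scoutsort, that sorts $n$ items in the binary-forking model with $O(n\log n)$ work and $O(\log n)$ span. Without knowing the cache size $M$ or the line size $B\le\sqrt M$, it incurs $O((n/B)\log_M n)$ cache misses for $n\ge M$. All three bounds are optimal. The smallest span previously reached together with optimal cache complexity was $O(\log n\log\log n)$, and Cole and Ramachandran asked whether $O(\log n)$ is possible. Scoutsort uses test-and-set to synchronize in a way that is not nested. We show that some such device is necessary: race-free fork-join programs with nearly optimal work and cache complexity need span $\Omega(\log n\log\log n)$, even if they are randomized.

## 1 Introduction

A sorting routine for a multicore machine is judged in three ways. It should execute few instructions, its chains of dependent instructions should be short, and it should move little data between cache and memory. Ideally it achieves all this without being told the number of cores or the dimensions of the cache.

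Each measure has a classical lower bound, and each of these bounds can be met separately. This paper shows how to meet the three at once.

### 1.1 Model and Problem Statement

We work in the *binary-forking model* of Blelloch, Fineman, Gu and Sun [5]. Threads share a memory of $O(\log n)$-bit words, and each thread is a RAM with a constant number of registers. A thread can fork into two, end, and allocate or free an uninitialized array. It can also execute a *test-and-set*, which atomically sets a flag and reports its old value.

The instructions of an execution form a tree that branches at the forks. The *work* is the size of this tree and the *span* is its depth. Our bounds hold for every interleaving of the threads.

The two branches of a fork can be *joined* at constant cost by means of a test-and-set [5]. A parallel loop with $m$ iterations therefore has an overhead of $O(m)$ work and $O(\log m)$ span. A program is *nested* if it synchronizes only through properly nested forks and joins.

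In the *sequential execution* of a program, the first branch of each fork is completed before the second is begun, and memory is allocated on a stack. The *cache complexity* of the program is the number of misses of this execution in an ideal cache [11], that is, a cache of $M$ words with lines of $B$ words and optimal replacement. We make the usual tall-cache assumption $M\ge B^2$. The program is *cache-oblivious* if it does not refer to $M$ or $B$.

The input is an array of $n$ items that can be copied and compared. Breaking ties by input position, we take the items to be distinct. The *rank* of an item in a set is the number of smaller items in the set. Logarithms without a base are binary.

Sorting needs $\Omega(n\log n)$ work and, for $n\ge M$, $\Omega((n/B)\log_M n)$ misses [2]. It also needs span $\Omega(\log n)$, since a binary tree with $n$ nodes has that depth.

### 1.2 The Challenge

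The algorithm SPMS of Cole and Ramachandran [9] has optimal work, optimal cache complexity and span $O(\log n\log\log n)$. In their conclusion they single out, as an important open question, whether the span can be reduced to $O(\log n)$ with optimal sequential cache complexity and no use of machine parameters.

The extra factor arises as follows. To merge $k$ sorted runs of total length $k^{O(1)}$, SPMS sorts a sample, uses it to divide the problem by key ranges, and solves each part with two successive rounds of $\sqrt k$-way merges. This shape of recursion is what makes the algorithm efficient for all cache sizes. Its span obeys
$$T(k)=2T(\sqrt k)+\Theta(\log k),$$
so each of the $\log\log k$ levels of the recursion contributes $\Theta(\log k)$.

Sorting the sample faster would not help. It already takes $\Omega(\log k)$ steps to start the subproblems, to find out that they have finished, or to pass one value to all of them. Every operation of this kind has to be moved off the critical path.

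### 1.3 The New Result

Scoutsort is deterministic and cache-oblivious, and its work, span and cache complexity are all optimal (Theorem 2.5). Its merge obeys the recurrence $T(k)=2T(\sqrt k)+O(1)$.

The starting point is the idea behind Hagerup's Guidesort [13], an algorithm for parallel disks. Guidesort sorts one item from each block of the input runs and derives from the result a *guide* that says where every block is to be put. Only then does it touch the bulk of the data. Since a guide depends on so few items, and these need not be chosen exactly, we can compute it *before the runs have been produced*.

Scoutsort is not nested. Theorem 3.1 shows that it cannot be: among race-free nested programs with nearly optimal work and cache complexity, the span of SPMS is the best possible. The question of Cole and Ramachandran thus has a positive answer with test-and-set and a negative answer for race-free nested programs.

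### 1.4 Previous Work

Frigo, Leiserson, Prokop and Ramachandran [11] gave the first optimal cache-oblivious sorting algorithms. Blelloch, Gibbons and Simhadri [6] achieved the same cache complexity with span $O(\log^2 n)$ deterministically and $O(\log^{3/2}n)$ with randomization. SPMS [9] followed, and Ramachandran and Shi [16] matched its bounds with a randomized data-oblivious algorithm. We know of no earlier algorithm, randomized or not, with optimal cache-oblivious cache complexity and span $o(\log n\log\log n)$.

Span $O(\log n)$ is known if the cache is disregarded. Randomized algorithms were given by Blelloch et al. [5], who use test-and-set, and by Ahmad et al. [1], who use concurrent writes. One can also evaluate the AKS network [3] with a test-and-set in front of each comparator. Cole's merge sort [8] takes logarithmic time on a synchronous PRAM. The parallel external-memory algorithms of [4, 17] belong to a synchronous model in which the cache parameters are known.

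Several of our ingredients are borrowed.

- Ordering the blocks of all runs by a representative item, and redistributing them according to a guide, comes from [13]. This order of the blocks also appears in the work of Hutchinson, Sanders and Vitter [14].
- The two-round recursion is that of SPMS and, earlier, of Sharesort [10]. Sharesort also sorts small subsets with a wasteful but fast method.
- Letting coarse samples precede the data is the principle of Cole's algorithm [8].
- Our mailboxes are futures implemented with test-and-set, as used for pipelining by Blelloch and Reid-Miller [7]. Tang et al. [18] used such synchronization to shorten cache-oblivious dynamic programs.

On the negative side, Goodrich, Jacob and Sitchinava [12] proved that evaluating a butterfly network by a fork-join program without atomic instructions needs span $\Omega(\log n\log\log n)$. Theorem 3.1 assumes no particular pattern of data movement. Its proof uses a counting argument in the style of Aggarwal and Vitter [2].

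## 2 Scoutsort

Scoutsort is a multiway merge sort. Nearly all of the effort goes into the merge.

### 2.1 The Main Idea

Cut the runs of a $k$-way merge into blocks of $b$ items, where $b$ is a suitable power of $k$. Suppose that each block sends ahead a *scout*, which is a copy of an arbitrary item of the block. Suppose also that the scouts arrive $\Theta(\log k)$ steps before the items, with a large constant factor.

In this interval we can sort the scouts, group consecutive blocks in the resulting order into *windows*, and start the recursive calls for all windows. We can even start one thread for each item and tell it where the item should go. When the item arrives, it is forwarded in constant time.

Two difficulties remain. First, the items of a block may belong to many different windows, and an item cannot find its window in constant time. We call the blocks for which this may happen *outer* and all others *inner*. Only a polynomially small fraction of the blocks are outer, so their items can be sorted with a fast, wasteful method. They miss the first round of recursive merges and enter the second round as one additional run.

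Second, the merge must supply early scouts for its own output. These can be computed from a sample of its input in $O(\log k)$ steps. The merge itself takes $\Theta(\log k)$ steps with a larger constant factor, so the new scouts get the required lead.

The merge therefore has five steps.

1. Sort the scouts to obtain the guide.
2. Redistribute the blocks as prescribed by the guide.
3. Sort the items of the outer blocks.
4. Compute the scouts of the output.
5. Merge each window in two rounds of recursive calls.

Step 1 is finished before the items are due. Steps 3 and 4 run alongside the first round of Step 5. An item of an inner block is thus delayed only by a constant in Step 2 and by the two recursive rounds. The recursive calls need scouts for smaller blocks, with a smaller lead, so a run carries scouts of several orders. The next subsections make this precise.

### 2.2 The Algorithm in Detail

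A *mailbox* consists of a flag, initially clear, and room for an item and for the registers of a thread. It is used for at most one *put* and at most one *get*.

- To put an item, a thread stores the item and applies test-and-set to the flag. If the flag was already set, it forks a thread that resumes from the stored registers.
- To get the item, a thread stores its registers and applies test-and-set to the flag. It continues if the flag was already set and ends otherwise.

In either order of arrival, the getting thread continues exactly once, after both operations, at constant extra cost.

For $j\ge0$ let
$$u_j=2^{2^j},\qquad b_j=u_j^3,\qquad k_0=3,\qquad k_{j+1}=k_j(k_j-1).$$
Then $b_{j+1}=b_j^2$, and induction shows that $u_j<k_j\le u_j^2$.

An *$i$-block* of an array is a group of $b_i$ consecutive positions that starts at a multiple of $b_i$. A *stream of order $j$* is an array, of length divisible by $b_j$, with a mailbox for an item at each position. In addition, for $0\le i\le j$, each $i$-block has a mailbox for its *$i$-scout*, which must be a copy of one of the items of that $i$-block.

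We place the mailbox of an $i$-scout at offset $b_i/2$ in its block. The largest power of 2 dividing a position then determines $i$, so two mailboxes per position suffice. A stream of length $N$ occupies $O(N)$ consecutive words.

The procedure $\mathrm{Merge}_j$ has the following specification. It is given two streams $X$ and $Y$ of order $j$ and length $N$, where $N$ is a positive multiple of $b_{j+1}$ and $N\le b_{j+2}$. The items of $X$, which need not have been put yet, form $k_j$ consecutive sorted runs. The run lengths are multiples of $b_j$, possibly zero, and are listed in an ordinary table. The procedure puts the sorted sequence of the items into $Y$, together with scouts of the orders $0,\dots,j$.

We need two simple tools.

**Lemma 2.1.** *Let at most $K$ sorted runs be cut into pieces of $s$ items each, and let one item be chosen from each piece. If a chosen item $y$ has rank $p$ among the chosen items, then its rank among all items lies in $[(p-K)s,(p+K)s]$.*

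*Proof.* Suppose that $c$ of the items chosen from some run are smaller than $y$. Then the first $c-1$ pieces of the run lie below $y$, and all pieces after the first $c+1$ lie above $y$. So the run has between $(c-1)s$ and $(c+1)s$ items smaller than $y$. The numbers $c$ add up to $p$. ∎

**Lemma 2.2.** *For every fixed $\varepsilon>0$, a nested cache-oblivious program can sort $m\ge2$ items with span $O(\log m)$, work and space $O(m^{1+\varepsilon})$, and $O(1+m^{1+\varepsilon}/B)$ misses.*

*Proof.* For $\varepsilon=1$, build the $m\times m$ table of all comparisons and sum its rows to obtain the ranks. Then build a second table whose entry $(p,x)$ is item $x$ if $x$ has rank $p$ and is empty otherwise, and reduce each row to its nonempty entry. The tables are scanned, and arrays of length $m$ are scanned $m$ times. The latter scans cost $O(m^2/B)$ misses if $m\ge B$ and $O(1)$ misses otherwise.

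It now suffices to pass from $\varepsilon$ to $2\varepsilon/3$. Pad the input to $2t^3=O(m)$ items, with $t$ a power of 2, and view it as $t$ contiguous columns of length $r=2t^2$. Columnsort [15] sorts such a matrix with two transpositions, two shifts, and four rounds in each of which at most $t+1$ columns are sorted.

The recursive transposition of [11], with its calls forked, has span $O(\log m)$, work $O(m)$ and $O(1+m/B)$ misses. We sort the columns of a round in parallel, with total work $O(tr^{1+\varepsilon})=O(m^{1+2\varepsilon/3})$. If $r^{1+\varepsilon}\ge B$, the column sorts incur $O(tr^{1+\varepsilon}/B)$ misses. If not, they all reuse the same $O(1)$ lines of the stack and cost no more than a scan. ∎

$\mathrm{Merge}_0$ deals with at most $b_2=4096$ items. It gets them, sorts them sequentially, and puts the result and its scouts into $Y$.

Now let $j\ge1$, and write $u=u_j\ge4$, $b=b_j=u^3$ and $K=u^2\ge k_j$. A *block* will mean a $j$-block of $X$. Since $N\le u^{12}$, we have $\log N=O(2^j)$. Lemma 2.2 with $\varepsilon=1/12$ shows:

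$$\text{Sorting } O(N/u) \text{ records takes span } O(2^j),\ \text{work and space } O(N),\ \text{and } O(1+N/B) \text{ misses.}\tag{1}$$

**Step 1** gets the $N/b$ $j$-scouts of $X$ and sorts them. The *position* of a block is the rank of its scout among these scouts. Positions increase along each run.

For $0\le q<N/b^2$, *window $q$* consists of the $b$ blocks whose positions $p$ satisfy $qb\le p<(q+1)b$. Its *core* consists of those with $qb+K\le p<(q+1)b-K$. Its *range* is the set of integers in $[qb^2,(q+1)b^2)$.

A block is *inner* if it has both a predecessor and a successor in its run and all three blocks lie in the core of the same window. Otherwise it is *outer*. Let $o_q$ be the number of outer blocks in window $q$.

**Lemma 2.3.** *The following holds for every window $q$.*

*(a) The items of its inner blocks have ranks in its range.*

*(b) $o_q\le4K$.*

*(c) Exactly $o_qb$ items of outer blocks, taken over all windows, have ranks in its range.*

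*Proof.* (a) An item of an inner block lies between the scouts of the two neighboring blocks. These have positions at least $qb+K$ and less than $(q+1)b-K$. By Lemma 2.1 their ranks are at least $qb^2$ and less than $(q+1)b^2$.

(b) There are $2K$ blocks outside the core. The blocks that a run has in the core are consecutive in the run, and all but the first and the last of them are inner.

(c) The range contains $b^2$ ranks. By (a), exactly $(b-o_q)b$ of them belong to items of inner blocks. ∎

In particular, the outer blocks contain at most $4Kb\cdot N/b^2=4N/u$ items.

The *guide* lists the blocks window by window, and within each window in their order in $X$. The inner blocks, in this order, are assigned consecutive places in a new stream $H$ of order $j-1$. The outer blocks are assigned consecutive places in an ordinary array $L$. The guide records the destination of each block. The part of $H$ that belongs to one window thus consists of $k_j$ sorted runs, one from each run of $X$.

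Step 1 also writes the tables of run lengths needed in Step 5, which have $O(k_jN/b^2)=O(N/b)$ entries in all. The guide and the tables are obtained with a constant number of sorts, scans and prefix sums on $O(N/b)$ records, so (1) applies. Finally, Step 1 allocates a stream $Z$ of order $j-1$ and length $N$, and clears the flags of $H$ and $Z$. Let $Z_q$ and $Y_q$ be the parts of $Z$ and $Y$ indexed by the range of window $q$.

**Step 2** is a parallel loop over the blocks in the order of the guide, with an inner parallel loop over the mailboxes of each block. For an inner block, it starts a separate thread for each item and for each scout of order less than $j$. The thread gets the content of its mailbox and puts it into the corresponding mailbox of $H$. For an outer block, it starts a thread for each item, which gets the item and writes it to $L$.

**Step 3** sorts $L$, to which (1) applies, and cuts the result into consecutive pieces of lengths $o_0b,o_1b,\dots$. It puts piece $q$ into the last $o_qb$ positions of $Z_q$. As the scout of each $i$-block there, for $i<j$, it puts the first item of that $i$-block. By Lemma 2.3(c), piece $q$ consists precisely of the outer items with ranks in the range of window $q$.

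**Step 4** takes every $s$-th item of $X$, where $s=u/4$. Ordinary reads suffice, since Step 2 has received all items. It sorts these $4N/u$ items, again by (1). For $0\le t<N/b$, it puts the one of rank $(t+\frac12)b/s$ into $Y$ as the scout of the $j$-block numbered $t$. By Lemma 2.1, the true rank of this item differs from $(t+\frac12)b$ by at most $Ks=b/4$. It is therefore a valid scout.

**Step 5** treats the windows in a parallel loop. For window $q$, it divides the $k_j$ runs in $H$ into $k_{j-1}-1$ groups of $k_{j-1}$ consecutive runs. For each group that contains any items it makes a *first-round* call of $\mathrm{Merge}_{j-1}$. The outputs of these calls fill the first $(b-o_q)b$ positions of $Z_q$, one after the other.

Together with the piece from Step 3, $Z_q$ then consists of $k_{j-1}$ runs. One *second-round* call of $\mathrm{Merge}_{j-1}$ merges them into $Y_q$. All calls for a window are forked in parallel, with the second-round call as the last branch. That call waits for its input only through the mailboxes.

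The five steps are combined as
$$\text{Step 1};\quad\bigl((\text{Step 2};\ \text{Step 3};\ \text{Step 4})\ \parallel\ \text{Step 5}\bigr),$$
where a semicolon denotes sequential composition and $\parallel$ denotes a fork with its join. After the join the local arrays are freed. This is safe, because all puts and gets on $H$ and $Z$ are executed inside the two branches.

The recursive calls meet the specification. Their run lengths, and hence their total lengths, are multiples of $b_j$, and their total lengths are at most $b_{j+1}$. By Lemma 2.3, $Z_q$ receives exactly the items with ranks in the range of window $q$. By induction, the second-round calls therefore put the correct items and the scouts of orders less than $j$ into $Y$. Step 4 supplies the $j$-scouts.

If $X$ is complete when a call begins in the sequential execution, the same is true for the inputs of all its recursive calls. Hence *in the sequential execution every get comes after its put*. No thread is suspended there, and the program runs like an ordinary recursive procedure.

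It remains to describe the sorting procedure. We pad the input so that $n$ is a power of 2, and we sort sequentially if $n\le b_1$. Otherwise let $j$ satisfy $b_{j+1}<n\le b_{j+2}$. Split the input into $u_j$ equal parts, sort them recursively in parallel, and join. The common size of the parts is a multiple of $b_j$, and
$$n^{5/6}\le n/u_j\le n^{11/12}.\tag{2}$$
Put the sorted parts into a new stream, with the first item of each $i$-block as its scout, and add $k_j-u_j$ empty runs. Then call $\mathrm{Merge}_j$, and copy out the result after it returns.

### 2.3 The Span

Consider the graph on the instructions whose edges represent program order, forks, joins, and the dependence of a get on its put. Every ordinary read is ordered in this graph after the write that it is meant to see, so the graph does not depend on the interleaving. It is acyclic, because the sequential execution is a topological order.

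Define the *time* of an instruction as the length of a longest path that ends in it. In every execution, a thread that continues after a join or a get is a child of one of the two operations that it waited for. The span is therefore at most a constant times the largest time.

Choose a constant $\alpha$ so large that the following statements hold for every call of $\mathrm{Merge}_j$ with $j\ge1$.

(i) Once the call has started and the $j$-scouts of $X$ have been put, $\alpha2^j$ time units suffice to complete Step 1 and to start all threads of Step 2 and all calls of Step 5.

(ii) A thread of Step 2 finishes within $\alpha$ time units after it has started and its mailbox has been filled.

(iii) Joining the threads of Step 2 and executing Steps 3 and 4 takes at most $\alpha2^j$ time units.

(iv) The call returns within $\alpha2^j$ time units after Step 4 and all recursive calls have finished.

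We also require that $\mathrm{Merge}_0$ return within $\alpha$ time units after it has started and its items have been put. Such an $\alpha$ exists by (1) and because all loops have depth $O(\log N)=O(2^j)$. Let
$$\lambda_j=\alpha2^{j+1},\qquad D_j=\alpha(5\cdot2^j-1).$$
Note that $D_j=2D_{j-1}+\alpha$. Call a stream of order $j$ *ready at $\tau$* if its items are put by time $\tau$ and, for each $i\le j$, its $i$-scouts are put by time $\tau-\lambda_i$.

**Lemma 2.4.** *If a call of $\mathrm{Merge}_j$ starts by time $\tau-\lambda_j$ and $X$ is ready at $\tau$, then $Y$ is ready at $\tau+D_j$, and the call returns by time $\tau+D_j+\lambda_j$.*

*Proof.* For $j=0$, everything is done by time $\tau+\alpha\le\tau+D_0-\lambda_0$. Let $j\ge1$ and assume the claim for $j-1$.

By (i), the threads of Step 2 and all recursive calls start by time
$$\tau-\lambda_j+\alpha2^j=\tau-\lambda_{j-1}.$$
By (ii), every item is forwarded by time $\tau+\alpha$. For $i<j$, every $i$-scout of $H$ is put by time
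$$\max\{\tau-\lambda_{j-1},\ \tau-\lambda_i\}+\alpha=\tau+\alpha-\lambda_i.$$
Thus $H$ is ready at $\tau+\alpha$. By induction, the outputs of the first-round calls are ready at
$$\tau'=\tau+\alpha+D_{j-1}.$$

By (iii), Steps 3 and 4 end by time $\tau''=\tau+\alpha+\alpha2^j$. Since $D_{j-1}\ge\alpha2^{j+1}$, we have $\tau''\le\tau'-\lambda_{j-1}$. The outer items and their scouts are therefore on time, and all of $Z$ is ready at $\tau'$. By induction, the outputs of the second-round calls, as streams of order $j-1$, are ready at $\tau'+D_{j-1}=\tau+D_j$.

The $j$-scouts of $Y$ are put by time $\tau''$, and
$$\tau''\le\tau+\alpha(3\cdot2^j-1)=\tau+D_j-\lambda_j.$$
Hence $Y$ is ready at $\tau+D_j$.

Finally, Step 4 and all recursive calls finish by time $\tau+D_j+\lambda_{j-1}$. By (iv), the call returns at most $\alpha2^j=\lambda_j-\lambda_{j-1}$ time units later. ∎

### 2.4 Work and Cache Misses

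We can now prove the main result.

**Theorem 2.5.** *Scoutsort is deterministic and cache-oblivious. It sorts $n\ge2$ items in the binary-forking model with $O(n\log n)$ work and $O(\log n)$ span. For all $M\ge B^2$ with $M\ge2$, its cache complexity is $O\bigl(1+(n/B)(1+\log_M n)\bigr)$.*

*Proof.* *Span.* Suppose that the sorting procedure calls $\mathrm{Merge}_j$ at time $t$. The input stream is then complete, so Lemma 2.4 applies with $\tau=t+\lambda_j$. The call takes time at most $D_j+2\lambda_j=O(\log n)$. By (2), the span satisfies $S(n)\le S(n^{11/12})+O(\log n)$, which gives $S(n)=O(\log n)$.

*Work and space.* A call of $\mathrm{Merge}_j$ on $N$ items does $O(N)$ work outside its recursive calls, and the sizes of these calls sum to at most $2N$. Its work is therefore $O(2^jN)=O(N\log N)$. By (2), the values of $\log n$ decrease geometrically in the recursion of the sorting procedure, so the total work is $O(n\log n)$.

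In the sequential execution, a call of $\mathrm{Merge}_j$ uses $O(N+b_{j+1}+b_j+\dots)=O(N)$ words of the stack. Likewise, sorting $n$ items uses $O(n)$ words.

*Cache complexity.* Consider either a call of the sorting procedure on $m$ items or the set of all calls for one window of $m$ items. It touches $O(m)$ words in $O(1)$ contiguous regions. For a sufficiently large constant $\kappa$, it therefore fits in the cache if $m\le M/\kappa$ and $M\ge\kappa b_2$, and it then incurs $O(1+m/B)$ misses. We may assume that $M\ge\kappa b_2$. Otherwise $M$ and $B$ are bounded, and the claim follows from the work bound.

We first show that Steps 1–4 incur $O(1+N/B)$ misses. The frames of parallel loops lie at the top of the stack, so $w$ instructions of loop control cost $O(1+w/B)$ misses. Apart from this, Steps 1, 3 and 4 consist of scans and of sorts covered by (1).

Step 2 traverses the guide, $H$ and $L$ from left to right. It also traverses each run of $X$ from left to right, with the runs interleaved. If $b\ge B/\kappa$, each block costs $O(b/B)$ misses. Otherwise $k_j<B/\kappa\le M/(\kappa B)$. The cache can then retain $O(1)$ current lines for each run, as well as all lines that contain a boundary between runs. Each line of $X$ is loaded only once, which proves the bound.

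Let $j^*\ge1$ be the largest $j$ with $b_{j+1}\le M/\kappa$. Since $b_{j^*+1}^2>M/\kappa$, we have
$$b_{j^*+1}=\Omega(B)\qquad\text{and}\qquad2^{j^*}=\Theta(\log M).$$
For $j\ge j^*$, let $\mu_j$ be the largest number of misses per item of a call of $\mathrm{Merge}_j$. Such a call has $N\ge b_{j+1}=\Omega(B)$ items, so its Steps 1–4 cost $O(N/B)$ misses.

For $j=j^*$, each window fits in the cache and has $\Omega(B)$ items, so $\mu_{j^*}=O(1/B)$. For $j>j^*$, each recursive call has at least $b_j=\Omega(B)$ items, which pays for the $O(1)$ misses caused by entering and leaving it. Hence $\mu_j\le2\mu_{j-1}+O(1/B)$, and
$$\mu_j=O(2^{j-j^*}/B)=O\!\left(\frac{2^j}{B\log M}\right).$$

A call of the sorting procedure on $m>M/\kappa$ items uses some $j\ge j^*$ with $2^j=O(\log m)$. It therefore incurs $O((m/B)\log_M m)$ misses outside its recursive calls. By (2), these costs sum to $O((n/B)\log_M n)$.

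The maximal calls with $m\le M/\kappa$ fit in the cache. Unless the outermost call is such a call, each of them has $m\ge(M/\kappa)^{5/6}=\Omega(B)$. Together they contribute $O(1+n/B)$ misses. ∎

## 3 Nested Programs Are Slower

A computation of a nested program is a series-parallel graph of instructions with in-degree and out-degree at most 2. Its span is the largest number of instructions on a path. We make two assumptions.

First, items are *indivisible*. An item occupies one word, and an instruction can copy one item from one word to another. Registers count as $O(1)$ words that are always in the cache, and they are saved and restored by copying. The output goes to a fixed array separate from the input.

Second, the computation is *race-free*. We need only the following consequence: if, in the sequential execution, an instruction reads an item written by another instruction, then the graph has a path from the writer to the reader.

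We place no restriction on how the computation decides what to copy.

**Theorem 3.1.** *Fix $c\ge1$. The following holds for all but a fraction $2^{-\Omega(n)}$ of the $n!$ input orders. Suppose that a race-free nested computation sorts the input with work at most $n\log^cn$. Suppose also that it incurs at most $(n/B)\log^cn$ misses whenever $B$ is a power of 2 and $M=B^2\le n$. Then its span is $\Omega(\log n\log\log n)$.*

*Proof.* Let $W$ and $S$ be the work and the span. We may assume that $n$ is large and that $S\le\log^2n$.

Follow each item back from its output word to its input word. This yields a sequence of copy instructions, the *trace* of the item, in which each instruction is the last writer of the word read by the next. Different traces are disjoint. A *link* is a pair of consecutive instructions of a trace, and its *length* is their distance in the graph. The links of one trace can be concatenated to a path, so the lengths of all links sum to at most $nS$.

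Fix a power of two $s$ with $\log^{2c+4}n\le s\le\sqrt n$. A *task* is the whole computation or a branch of a fork, and its size is the number of instructions in it, subtasks included. An instruction is *heavy* if the innermost task that contains it has size greater than $s$. Here a fork and its join belong to the enclosing task.

There are at most $W/s$ minimal tasks of size greater than $s$. The instructions that belong directly to one of them or to a task enclosing it lie on a common path. Hence there are at most $WS/s$ heavy instructions.

Partition the instructions into *pieces*, namely the single heavy instructions and the maximal tasks of size at most $s$. Each piece is contiguous in the sequential execution. Every path from one piece to another contains a heavy instruction. A *visit* is a maximal part of a trace within one piece. If there are $V$ visits, then $V-n$ links connect different pieces.

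We claim that $V$ is large. Consider the cache with $B=s$ and $M=s^2$, and record the following events in sequential order.

- For each miss, record the line that is loaded and its place in the cache. This takes $O(\log n)$ bits.
- For the first instruction of each visit, record the place in the cache from which it reads. This takes $O(\log s)$ bits.
- For the last instruction of each visit, record the place to which it writes and which of the at most $s$ unfinished visits it ends. This takes $O(\log s)$ bits.

The record determines the permutation that was carried out. To see this, label the input words with their indices and replay the record, keeping track of the lines in the cache. Let each visit carry the label from the word it reads to the word it writes. A word is not overwritten while a trace rests in it, so the output words end up with the correct labels.

There are at most $n/\log n$ misses. The record therefore has at most $\beta(V\log s+n)$ bits, for some constant $\beta\ge1$. At most a fraction $2^{1-n}$ of the permutations have a record of at most $\log(n!)-n$ bits. For all other permutations,
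$$V\ge\frac{n\log n}{2\beta\log s}.$$

Let $d=\frac14\log s$. Since in-degrees are at most 2, the number of instructions from which a heavy instruction can be reached in at most $d$ steps is at most
$$2^{d+1}\,WS/s\le2n\log^{c+2}n\cdot s^{-3/4}\le n.$$
Each instruction starts at most one link. So at most $n$ of the links between different pieces have length at most $d$. If $\log s\le(\log n)/(8\beta)$, the number of links longer than $d$ is therefore at least
$$V-2n\ge\frac{n\log n}{4\beta\log s}.\tag{3}$$

Apply (3) with $s=2^{2^i}$ and $d=d_i=2^{i-2}$, for all $i$ such that
$$(2c+4)\log\log n\le2^i\le\frac{\log n}{8\beta}.$$
There are $\Theta(\log\log n)$ such values of $i$, and together they exclude a fraction $2^{-\Omega(n)}$ of the permutations. A link of length $\ell$ satisfies $\ell\ge\sum_{i:\,d_i<\ell}(d_i-d_{i-1})$. Summing over all links gives
$$nS\ \ge\ \sum_i2^{i-3}\cdot\frac{n\log n}{4\beta\,2^i}\ =\ \Omega(n\log n\log\log n).\qquad∎$$

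The theorem concerns individual computations, so it also covers randomized programs whose work and cache bounds hold in expectation. By Markov's inequality and a union bound over the values of $B$, a run of such a program satisfies the hypotheses, with $c+2$ in place of $c$, with probability $1-o(1)$.

## 4 Conclusion

The factor $\log\log n$ in the span of cache-oblivious sorting is a cost of nested synchronization. If a merge may begin before its inputs are complete, its guide can be prepared ahead of the items. A merge sort with the recursive structure of SPMS then reaches the optimal span. The only atomic instruction required is the test-and-set with which joins are implemented anyway.

We made no effort to keep the constants small. Theorem 2.5 bounds the sequential cache complexity, as the question of Cole and Ramachandran demands. Their analysis of the additional misses and the false sharing caused by work stealing applies to nested programs, and we have not extended it to mailboxes.

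The sequential execution of Scoutsort uses linear space. An execution that starts all calls as early as possible, however, may hold $\Theta(n\log n)$ words. It would be interesting to obtain the three optimal bounds with linear space under every schedule.
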